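\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cmll}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notations}{Notations}

\newcommand{\Tay}[1]{\mathcal{T}(#1)}
\newcommand{\sm}[1]{\llbracket #1 \rrbracket}
\newcommand{\smat}[1]{\llbracket #1 \rrbracket_{\mathit{At}}}
\newcommand{\ax}{\mathit{ax}}
\newcommand{\ari}{\mathrm{ar}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{Sylow's theorem inverts the Taylor expansion of proof-nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Carvalho proved that a proof-structure of Multiplicative Exponential Linear Logic (MELL) is determined by its Taylor expansion, and even by two terms of it. We give a short proof of this theorem in the same generality: cuts, weakenings and units are allowed, and no typing, correctness or connectedness is assumed. We expand the boxes one at a time, each with a large prime number of copies; the conjugacy of Sylow subgroups shows that every such step can be undone in only one way. The injectivity of the relational model follows.
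\end{abstract}

Friedman's completeness theorem \cite{Friedman} says that the set-theoretic model over an infinite set identifies two simply-typed lambda-terms only if they are $\beta\eta$-equivalent. In Linear Logic \cite{Girard}, the corresponding property of a model is called \emph{injectivity}, and for MELL it is studied on proof-nets in the syntax of Danos and Regnier \cite{DanosRegnier}. Tortora de Falco \cite{Tortora} showed that it fails for coherence spaces and conjectured that it holds for the relational model.

The conjecture has a combinatorial core. The \emph{Taylor expansion} of a proof-net is the set of differential nets \cite{EhrhardRegnier} obtained by replacing, recursively, each box with finitely many copies of its content. Its terms do not record where one copy ends and the next begins, and the problem is to find the boxes again. Under connectedness assumptions this was done by de Carvalho and Tortora de Falco \cite{CarvalhoTortora}, and then by Guerrieri, Pellissier and Tortora de Falco \cite{GPT16}, who need only the term with two copies of every box. In general, a box can have parts that are not connected to its main door, and the copies of these parts can be indistinguishable from pieces that come from other boxes.

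De Carvalho settled the general case, first for cut-free structures \cite{Carvalho16} and then with cuts \cite{Carvalho18}:
\begin{quote}
\emph{Every proof-structure has two terms in its Taylor expansion that do not both occur in the Taylor expansion of any other proof-structure.}\footnote{This is a uniqueness statement. The existence question, namely which sets of differential nets are included in some Taylor expansion, is studied in \cite{PaganiTasson,GPT22}.}
\end{quote}
The argument takes up most of the 73 pages of \cite{Carvalho18}, and we know of no other proof of the general statement. It locates the border of each box from the arities of the contractions, splits the net into components along this border, and counts the isomorphism classes of components in a large base to decide how many members of each class belong to the box.

Here we prove the theorem without looking for borders or components. The proof has two steps.
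\begin{itemize}
\item Replace one box with $p$ copies of its content, where $p$ is a prime greater than the size of the structure. The cyclic permutation of the copies then has the same orbits as a Sylow $p$-subgroup of the automorphism group of the result. As all Sylow $p$-subgroups are conjugate, the result determines the structure we started from, together with the box (Proposition~\ref{prop:cancel}).
\item Expand all the boxes in this way, from the outside in, with rapidly growing primes. A count of the $\oc$-ports shows that any proof-structure of the same size that produces the same term can produce it by using the same primes in the same order (Lemma~\ref{lem:standard}). The steps can then be cancelled one after the other.
\end{itemize}

Several ideas are taken from \cite{Carvalho18}: bounding the structure by a first term, taking pairwise distinct numbers of copies in the second one, working with partially expanded structures, and reading the nesting of the boxes from the digits of the number of $\oc$-ports. Our Lemma~\ref{lem:heights} is a version of this last idea. The use of Sylow's theorem to make an isomorphism respect a cyclic symmetry is classical in the isomorphism problem for Cayley graphs; see Babai \cite{Babai}. What is new is its application to boxes, which replaces the whole analysis of borders and components. Our second term is not the $k$-heterogeneous term of \cite{Carvalho18}, and we use no result of that paper. Apart from the infinitude of primes, the only result quoted in the proof of the main theorem is Sylow's.

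Section~\ref{sec:syntax} defines proof-structures and the opening of a box, and Section~\ref{sec:taylor} describes the Taylor expansion through sequences of openings. Section~\ref{sec:rebuild} proves the main theorem (Theorem~\ref{thm:main}) and the invertibility of Taylor expansion (Corollary~\ref{cor:invertible}). Section~\ref{sec:rel} derives the injectivity of the relational model, with two points, in the untyped and typed frameworks (Theorems~\ref{thm:untyped} and~\ref{thm:typed}).

\begin{notations}
The cardinality of a finite set $E$ is written $|E|$. Finite multisets are written $[a_1,\dots,a_n]$, and their inclusion takes multiplicities into account. The \emph{fibres} of a surjection are the preimages of the singletons.
\end{notations}

\section{Syntax}\label{sec:syntax}

\subsection{Differential proof-structures}

Our objects are those of \cite{Carvalho18}. In the spirit of \cite{GPT16,GPT22}, we present each of them as a single graph with extra data for the boxes.

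\begin{defi}\label{def:ps}
A \emph{differential proof-structure} (\emph{differential PS}) $S$ consists of:
\begin{itemize}
\item a finite set of \emph{ports}, each with a label among $\otimes,\parr,1,\bot,\oc,\wn,\ax$;
\item a partial function $t$ from ports to ports, without cycles. If $t(u)=v$, there is a \emph{wire} from $u$ to $v$ and $u$ is a \emph{premise} of $v$; the \emph{arity} of $v$ is its number of premises. Ports labelled $1$, $\bot$ or $\ax$ have no premise. Ports labelled $\otimes$ or $\parr$ have two, exactly one of which is marked \emph{left};
\item a partition of the $\ax$-ports into pairs, the \emph{axioms};
\item a set of disjoint pairs of ports outside the domain of $t$, the \emph{cuts}. The remaining ports outside the domain of $t$ are the \emph{conclusions};
\item a set of $\oc$-ports, the \emph{boxes}, and for each box $o$ a set $B(o)$ of ports other than $o$, its \emph{content}.
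\end{itemize}
The following conditions are required of every box $o$.
\begin{itemize}
\item[(B1)] If $o'$ is another box, then $B(o)\cup\{o\}$ and $B(o')\cup\{o'\}$ are disjoint, or $B(o')\cup\{o'\}\subseteq B(o)$, or $B(o)\cup\{o\}\subseteq B(o')$.
\item[(B2)] The port $o$ has exactly one premise, which lies in $B(o)$. Every $\oc$-port in $B(o)$ is a box, and no conclusion lies in $B(o)$.
\item[(B3)] No axiom or cut has exactly one end in $B(o)$, no wire enters $B(o)$, and every wire leaving $B(o)$ ends at $o$ or at a $\wn$-port.
\end{itemize}
We write $|S|$ for the number of ports. A $\oc$-port that is not a box is a \emph{co-contraction}. A \emph{PS} is a differential PS without co-contractions, and a \emph{simple differential net} is a differential PS without boxes.
\end{defi}

One passes from the inductive definition of \cite[Section~1]{Carvalho18} to this one by collecting the ports and wires of all depths, and back by grouping the ports according to the innermost box that contains them.

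A box is \emph{outermost} if it lies in no content. The \emph{children} of a box $o$ are the boxes in $B(o)$ that lie in the content of no box of $B(o)$. The \emph{height} of $o$ is $0$ if $o$ has no child, and otherwise is one more than the greatest height of a child. Boxes of maximal height are outermost.

\subsection{Isomorphisms}

We view a differential PS as a set of ports with some unary predicates (the labels, being left, being a box) and four binary relations: ``$t(u)=v$'', ``$\{u,v\}$ is an axiom'', ``$\{u,v\}$ is a cut'', and ``$v$ is a box and $u\in B(v)$''.

\begin{defi}
We write $\varphi:S\equiv S'$ if $\varphi$ is a bijection from the ports of $S$ to those of $S'$ that preserves and reflects these predicates and relations, and is the identity on conclusions. We write $S\equiv S'$ if there is such a $\varphi$. The finite group of all $\varphi:S\equiv S$ is denoted by $\Aut(S)$.
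\end{defi}

\subsection{Opening a box}

We need only one operation. For an outermost box $o$ of $S$, let $S^{-o}$ be $S$ with $o$ removed from the set of boxes; all ports and wires are kept.

\begin{defi}\label{def:open}
Let $o$ be an outermost box of $S$ and let $n\geq 0$. The \emph{opening} $S[o,n]$ has as ports the ports of $S$ outside $B(o)$ and the elements of $n$ disjoint \emph{copies} $B(o)\times\{1\},\dots,B(o)\times\{n\}$. The \emph{projection} $\pi$ sends $(u,i)$ to $u$ and fixes the other ports. A unary predicate holds of $u$ if it holds of $\pi(u)$ in $S^{-o}$. A binary relation holds of $(u,v)$ if it holds of $(\pi(u),\pi(v))$ in $S^{-o}$ and $u,v$ do not lie in two different copies.
\end{defi}

Thus each copy has the internal structure of $B(o)$, and each wire leaving $B(o)$ becomes $n$ wires with the same target. By (B1)--(B3), $S[o,n]$ is a differential PS with the same conclusions as $S$. Each of its boxes has the same height, and a content of the same size, as its projection. Notice that $S[o,1]\equiv S^{-o}$.

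\begin{fact}\label{fact:open}
Let $o$ be an outermost box of $S$.
\begin{enumerate}
\item The co-contractions of $S[o,n]$ are those of $S$, with the same arities, and $o$, with arity $n$.
\item The outermost boxes of $S[o,n]$ are those of $S$ other than $o$, and the $n$ copies of each child of $o$. We say that these copies are \emph{exposed} by the opening.
\item If $o'$ is another outermost box of $S$, then $S[o,n][o',n']\equiv S[o',n'][o,n]$.
\end{enumerate}
\end{fact}

\begin{proof}
By (B2) and (B3), neither a co-contraction nor any of its premises lies in $B(o)$, whereas the unique premise of $o$ does; this gives (1). Item (2) follows from (B1). In (3), the sets $B(o)$ and $B(o')$ are disjoint and no binary relation joins them, by (B1) and (B3). So both sides consist of the ports outside $B(o)\cup B(o')$, with $n$ copies of $B(o)$ and $n'$ copies of $B(o')$ attached to them as in $S$.
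\end{proof}

\section{Taylor expansion}\label{sec:taylor}

List the numbers of outermost boxes of each height, starting from the greatest height. By Fact~\ref{fact:open}(2), an opening decreases this list lexicographically. Hence every sequence of openings is finite.

\begin{defi}
A \emph{history} of a PS $R$ is a sequence
\[
R=S_0,\quad S_1=S_0[o_1,n_1],\quad\dots,\quad S_m=S_{m-1}[o_m,n_m]
\]
whose \emph{end} $S_m$ has no box. The \emph{arity} of the $i$-th step is $n_i$, and its \emph{height} is that of $o_i$. The \emph{Taylor expansion} $\Tay{R}$ is the set of the ends of the histories of $R$, taken up to $\equiv$. Its elements are the \emph{terms} of $R$.
\end{defi}

\begin{rem}\label{rem:usual}
This is the Taylor expansion, without coefficients, of \cite[Section~2]{Carvalho18}. There, a term is specified by a \emph{pseudo-experiment}, which chooses for each outermost box $o$ a finite family $e_1,\dots,e_n$ of pseudo-experiments on its content. The content is replaced with the $n$ corresponding terms, and every copy of a wire leaving $B(o)$ keeps the target of that wire. Using $e_i$ on the $i$-th copy gives a pseudo-experiment on $S[o,n]$ with the same term, and every pseudo-experiment on $S[o,n]$ arises in this way. Since sequences of openings are finite, the two definitions agree.
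\end{rem}

For a simple differential net $T$, let $\ari(T)$ be the multiset of the arities of its $\oc$-ports.

\begin{fact}\label{fact:history}
For a history as above:
\begin{enumerate}
\item $\ari(S_m)=[n_1,\dots,n_m]$;
\item $|S_i|\leq |R|\,(1+n_1+\dots+n_i)$ for all $i$;
\item if all the $n_i$ are $1$, then $S_m$ is, up to $\equiv$, the net $R$ with its set of boxes emptied. We call it the \emph{$1$-term} of $R$. It has $|R|$ ports.
\end{enumerate}
\end{fact}

\begin{proof}
Item (1) follows from Fact~\ref{fact:open}(1). Every content met along the history has at most $|R|$ ports, which gives (2). Item (3) follows from $S[o,1]\equiv S^{-o}$.
\end{proof}

A history is \emph{sorted} if the heights of its steps are non-increasing and, among steps of equal height, the arities are non-decreasing.

\begin{lem}\label{lem:sort}
Every term of $R$ is the end of a sorted history of $R$.
\end{lem}

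\begin{proof}
Suppose that two consecutive steps of a history are in the wrong order. The second box is then at least as high as the first, so it was not exposed by the first step and was already outermost before it. By Fact~\ref{fact:open}(3), we can exchange the two steps without changing their arities, their heights, or the end of the history up to $\equiv$. Each exchange decreases the number of pairs of steps that are in the wrong order.
\end{proof}

\section{Rebuilding the proof-structure}\label{sec:rebuild}

\subsection{Undoing one opening}

The structure $S$ is easily recovered from $S[o,n]$ once the fibres of the projection are known. The difficulty is that isomorphisms need not respect them.

\begin{exa}\label{exa:floating}
Let $R_{a,b}$ be the PS with two conclusions, a box $o$ and a $\wn$-port $q$, defined as follows. The premise of $o$ is a $1$-port, and the premises of $q$ are $a$ $\bot$-ports inside the box and $b$ $\bot$-ports outside it. The automorphisms of $R_{a,b}[o,n]$ permute its $an+b$ $\bot$-ports arbitrarily, whatever their origin. Moreover $R_{1,0}[o,n]\equiv R_{0,n}[o,n]$ for every $n$, although $R_{1,0}\not\equiv R_{0,n}$.
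\end{exa}

We use Sylow's theorem in the following form \cite[Chapter~I, \S6]{Lang}: \emph{in a finite group, every subgroup whose order is a power of the prime $p$ is contained in a Sylow $p$-subgroup, and any two Sylow $p$-subgroups are conjugate.} The order of a Sylow $p$-subgroup is a power of $p$, and hence so is the size of each of its orbits in any action.

\begin{lem}\label{lem:sylow}
Let $o$ be an outermost box of a differential PS $S$, let $p>|S|$ be a prime, and let $U=S[o,p]$. The fibres of the projection are the orbits of some Sylow $p$-subgroup of $\Aut(U)$.
\end{lem}

\begin{proof}
Let $\rho$ send $(u,i)$ to $(u,i+1)$, with indices modulo $p$, and fix the ports outside the copies. Then $\rho\in\Aut(U)$ and $\rho^p$ is the identity, so $\rho$ belongs to a Sylow $p$-subgroup $G$. Since $|U|\leq p\,|S|<p^2$, every orbit of $G$ has $1$ or $p$ elements.

The fibre of a port of $B(o)$ is an orbit of $\rho$ with $p$ elements. It is contained in an orbit of $G$, and is therefore equal to it. The remaining ports form a union of orbits of $G$. There are fewer than $p$ of them, so each of them is an orbit by itself; each of them is also a fibre by itself.
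\end{proof}

\begin{prop}\label{prop:cancel}
Let $o$ and $o'$ be outermost boxes of differential PS's $S$ and $S'$, and let $p$ be a prime greater than $|S|$ and $|S'|$. If $S[o,p]\equiv S'[o',p]$, then $S\equiv S'$.
\end{prop}

\begin{proof}
Write $U=S[o,p]$ and $U'=S'[o',p]$, with projections $\pi$ and $\pi'$. Let $G$ and $G'$ be given by Lemma~\ref{lem:sylow}, and let $\psi:U\equiv U'$. Both $\psi G\psi^{-1}$ and $G'$ are Sylow $p$-subgroups of $\Aut(U')$. After composing $\psi$ with an element of $\Aut(U')$, we may therefore assume that $\psi G\psi^{-1}=G'$. Then $\psi$ maps the orbits of $G$ onto those of $G'$, that is, the fibres of $\pi$ onto those of $\pi'$. So there is a bijection $\varphi$ from the ports of $S$ to those of $S'$ such that $\varphi\circ\pi=\pi'\circ\psi$. It is the identity on conclusions.

By Definition~\ref{def:open}, a unary predicate holds of a port of $S^{-o}$ exactly when it holds of the members of its fibre. A binary relation holds of two ports of $S^{-o}$ exactly when it holds of some members of their fibres: for the direct implication, use the first copy for each port that lies in $B(o)$. The same is true of $S'^{-o'}$. Hence $\varphi:S^{-o}\equiv S'^{-o'}$.

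Finally, $B(o)$ is the set of ports whose fibre has $p$ elements, and by (B2) and (B3), $o$ is the only $\oc$-port outside $B(o)$ with a premise in $B(o)$. The same holds for $o'$. So $\varphi$ maps $B(o)$ onto $B(o')$ and $o$ to $o'$, and $\varphi:S\equiv S'$.
\end{proof}

\subsection{The order of the openings}

To iterate Proposition~\ref{prop:cancel}, we need two histories that use the same primes in the same order. Fix an integer $N\geq 1$ and primes $p_1<p_2<\cdots$ such that
\begin{equation}\label{eq:growth}
p_j>N\,(1+p_1+\dots+p_{j-1})\qquad\text{for all } j\geq 1.
\end{equation}
An integer has at most one expression $c_0+\sum_{j\geq 1}c_jp_j$ with \emph{digits} $c_j\in\{0,\dots,N\}$. Indeed, if $j\geq 1$ is the greatest index at which two expressions differ, then by \eqref{eq:growth} the lower digits cannot make up for a difference of at least $p_j$.

\begin{defi}
A history $H$ of a PS with at most $N$ ports is \emph{heterogeneous} if its arities are pairwise distinct members of the sequence $(p_j)$. In this case, $J_h(H)$ is the set of indices $j$ such that $H$ has a step of arity $p_j$ and of height at least $h$. A heterogeneous history is \emph{standard} if it is sorted and its $i$-th step has arity $p_i$ for every $i$.
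\end{defi}

Every PS with at most $N$ ports has a standard history, given by the \emph{greedy rule}: at step $i$, open a box of maximal height with $p_i$ copies.

\begin{lem}\label{lem:heights}
For every heterogeneous history $H$ and every $h\geq 0$, we have
\begin{equation}\label{eq:count}
|J_h(H)|=c_0+\sum_{j\in J_{h+1}(H)}c_jp_j\qquad\text{with } 0\leq c_0\leq N \text{ and } 1\leq c_j\leq N .
\end{equation}
Consequently, $J_0(H)$ determines all the sets $J_h(H)$.
\end{lem}

\begin{proof}
By Fact~\ref{fact:open}(2), the boxes opened by $H$ are the outermost boxes of the initial PS and the boxes exposed by the steps of $H$, and each of them is opened exactly once. We count those of height at least $h$. Let $c_0$ be the number of those that are outermost at the start. The step of arity $p_j$ exposes $c_jp_j$ of them, where $c_j\leq N$ is the number of children of height at least $h$ of the box that it opens. We have $c_j\neq 0$ exactly when this box has height at least $h+1$. This proves \eqref{eq:count}. By uniqueness of digits, $J_{h+1}(H)$ is determined by $|J_h(H)|$.
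\end{proof}

\begin{lem}\label{lem:standard}
Let $H$ be a standard history, and let $H'$ be a sorted history of any PS with at most $N$ ports. If $H$ and $H'$ have the same multiset of arities, then $H'$ is standard.
\end{lem}

\begin{proof}
The history $H'$ is heterogeneous and $J_0(H')=J_0(H)$. By Lemma~\ref{lem:heights}, the step of arity $p_j$ has the same height in $H$ and in $H'$, for every $j\in J_0(H)$. Both histories are sorted, so they list their arities in the same order.
\end{proof}

\subsection{Characterizing a PS by two terms}

\begin{thm}\label{thm:main}
Every PS $R$ has terms $T_1$ and $T_2$ such that, for every PS $R'$,
\[
T_1,T_2\in\Tay{R'}\ \Longrightarrow\ R\equiv R'.
\]
One can take for $T_1$ the $1$-term of $R$, and for $T_2$ the end of any standard history of $R$, with $N=\max\{|R|,1\}$.
\end{thm}

\begin{proof}
Let $S_0,\dots,S_m$ be a standard history of $R$ with end $T_2$, and assume that $T_1,T_2\in\Tay{R'}$. All the $\oc$-ports of $T_1$ have arity $1$. By Fact~\ref{fact:history}(1) and (3), $T_1$ is the $1$-term of $R'$, so $|R'|=|R|\leq N$.

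By Lemma~\ref{lem:sort}, $T_2$ is the end of a sorted history of $R'$. By Fact~\ref{fact:history}(1), the multiset of arities of this history is $[p_1,\dots,p_m]$. By Lemma~\ref{lem:standard}, it is a standard history $S'_0,\dots,S'_m$.

For $1\leq i\leq m$, the structures $S_i$ and $S'_i$ are thus openings of $S_{i-1}$ and $S'_{i-1}$ with $p_i$ copies. By Fact~\ref{fact:history}(2) and \eqref{eq:growth}, both $|S_{i-1}|$ and $|S'_{i-1}|$ are less than $p_i$. So $S_i\equiv S'_i$ implies $S_{i-1}\equiv S'_{i-1}$, by Proposition~\ref{prop:cancel}. From $S_m\equiv S'_m$ we obtain $R=S_0\equiv S'_0=R'$.
\end{proof}

\begin{cor}\label{cor:invertible}
If two PS's $R$ and $R'$ satisfy $\Tay{R}\subseteq\Tay{R'}$, and in particular if they have the same Taylor expansion, then $R\equiv R'$.
\end{cor}

The terms $T_1$ and $T_2$ are distinct unless $R$ has no box, in which case $R$ is its own only term. As shown in \cite{Carvalho18}, one term is not enough in general; this can be seen on $R_{1,0}$ in Example~\ref{exa:floating}.

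\section{Relational semantics}\label{sec:rel}

The proof of the main theorem is complete. We now derive its semantic consequences. As in \cite{CarvalhoTortora,GPT16,Carvalho18}, the link is that a cut-free term can be read from a point of its interpretation in which different axioms carry different atoms.

\subsection{Untyped framework}

Let $\mathcal{A}$ be an infinite set of \emph{atoms}. The set $D$ of \emph{values} is generated by
\[
\alpha::=(\delta,a)\mid(\delta,\ast)\mid(\delta,\alpha_1,\alpha_2)\mid(\delta,[\alpha_1,\dots,\alpha_n])\qquad(\delta\in\{+,-\},\ a\in\mathcal{A},\ n\geq 0).
\]
The values $(\delta,a)$ are the \emph{signed atoms}. The \emph{dual} $\alpha^\perp$ is obtained by reversing all the signs in $\alpha$.

\begin{defi}
An \emph{experiment} on a simple differential net $T$ assigns a value to each port, in such a way that:
\begin{itemize}
\item the two ends of an axiom or of a cut have dual values;
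\item a port labelled $1$ or $\bot$ has value $(\delta,\ast)$;
\item a port labelled $\otimes$ or $\parr$ has value $(\delta,\alpha_1,\alpha_2)$, where $\alpha_1$ and $\alpha_2$ are the values of its left and right premises;
\item a port labelled $\oc$ or $\wn$ has value $(\delta,\mu)$, where $\mu$ is the multiset of the values of its premises.
\end{itemize}
Here $\delta$ is $+$ for $1,\otimes,\oc$ and $-$ for $\bot,\parr,\wn$. The \emph{result} of an experiment is its restriction to the conclusions, and $\sm{T}$ is the set of results, also called \emph{points}. For a PS $R$,
\begin{equation}\label{eq:sem}
\sm{R}=\bigcup_{T\in\Tay{R}}\sm{T}.
\end{equation}
\end{defi}

This is the usual interpretation, for the reason given in Remark~\ref{rem:usual}. An experiment on a structure $S$ with boxes \cite{Girard,Carvalho18} chooses for each outermost box $o$ a multiset $[e_1,\dots,e_n]$ of experiments on its content, and the target of a wire leaving $B(o)$ collects the values that this wire takes in all of them. Running $e_i$ on the $i$-th copy gives an experiment on $S[o,n]$ with the same result, and every experiment on $S[o,n]$ arises in this way. Iterating yields \eqref{eq:sem}.

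A \emph{substitution} $\sigma:\mathcal{A}\to D$ acts on values, points and experiments by replacing $(+,a)$ with $\sigma(a)$ and $(-,a)$ with $\sigma(a)^\perp$. It is a \emph{renaming} of a point $y$ if it sends every atom occurring in $y$ to a signed atom. Following \cite{Carvalho18}, let $\smat{R}$ be the set of $x\in\sm{R}$ such that, whenever $x=\sigma\cdot y$ with $y\in\sm{R}$, the substitution $\sigma$ is a renaming of $y$. A point is \emph{injective} if no signed atom occurs twice in it.

The wires of a cut-free simple differential net $T$ form a forest whose roots are the conclusions. An experiment on $T$ thus amounts to a free choice of two dual values for each axiom. Fix a \emph{generic} experiment, which chooses $(+,a)$ and $(-,a)$ with a different atom $a$ for each axiom, and let $g_T$ be its result. The point $g_T$ is injective and contains all these atoms, and $\sm{T}$ is the set of all $\sigma\cdot g_T$.

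\begin{lem}\label{lem:read}
Let $T$ be a cut-free simple differential net and $R'$ a cut-free PS with the same conclusions. If $g_T\in\smat{R'}$, then $T\in\Tay{R'}$.
\end{lem}

\begin{proof}
We have $g_T=\sigma\cdot g_{T'}$ for some $T'\in\Tay{R'}$, and $\sigma$ is a renaming of $g_{T'}$. So $g_T$ is the result of an experiment on $T'$ in which all the $\ax$-ports carry signed atoms, as they do in the generic experiment on $T$. In such an experiment, the value of a port determines its label and the values of its premises, as an ordered pair or as a multiset. Going up from the conclusions, we obtain a bijection from the ports of $T$ to those of $T'$ that fixes the conclusions and preserves labels, wires, left marks and values. The ends of an axiom of $T'$ have dual values, and two $\ax$-ports of $T$ have dual values only if they form an axiom. So the bijection also matches the axioms, and $T\equiv T'$.
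\end{proof}

For a term $T$ of $R$, the point $g_T$ need not belong to $\smat{R}$ (see \cite[Section~4.1]{Carvalho18}), since $T$ may be an $\eta$-expansion of another term. We avoid this by choosing the standard history with some care. Let $N=\max\{|R|,1\}$.

\begin{lem}\label{lem:minimal}
Every PS $R$ has a standard history $H$ such that no history of $R$ has a multiset of arities strictly included in that of $H$.
\end{lem}

\begin{proof}
For a standard history $H$, each set $J_h(H)$ has the form $\{1,\dots,m_h\}$, and $m_h=0$ for $h\geq N$. Choose $H$ with $(m_N,\dots,m_0)$ lexicographically least. Let $H'$ be a history of $R$ whose multiset of arities is included in that of $H$. It is heterogeneous, and by Lemma~\ref{lem:sort} we may assume that it is sorted.

We have $J_h(H')\subseteq J_h(H)$ for all $h$, by induction on $h$. Indeed, if this holds for $h$ and $j\in J_{h+1}(H')$, then \eqref{eq:count} and \eqref{eq:growth} give
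\[
p_j\leq|J_h(H')|\leq|J_h(H)|\leq N(1+p_1+\dots+p_{m_{h+1}})<p_{m_{h+1}+1},
\]
so that $j\leq m_{h+1}$.

Suppose that one of these inclusions is strict, and take the greatest such $h$. The first $m_{h+1}$ steps of $H'$ are then those of height greater than $h$, and their arities are $p_1,\dots,p_{m_{h+1}}$ in this order. They lead to a structure with no box of height greater than $h$ and with exactly $|J_h(H')|-m_{h+1}$ boxes of height $h$. Continuing from there with the greedy rule, we get a standard history $H''$ such that $|J_k(H'')|=m_k$ for $k>h$ and $|J_h(H'')|=|J_h(H')|<m_h$. This contradicts the choice of $H$. Hence $J_0(H')=J_0(H)$.
\end{proof}

\begin{thm}\label{thm:untyped}
For every cut-free PS $R$, there are injective points $x_1,x_2\in\smat{R}$ such that, for every cut-free PS $R'$ with the same conclusions, $x_1,x_2\in\smat{R'}$ implies $R\equiv R'$. In particular, $\sm{R}=\sm{R'}$ implies $R\equiv R'$.
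\end{thm}

\begin{proof}
Call a term $T$ of $R$ \emph{minimal} if every term $T_0$ of $R$ with $\ari(T_0)\subseteq\ari(T)$ has at least as many non-$\ax$ ports as $T$. We claim that $g_T\in\smat{R}$ for minimal $T$. For a point $y$, let $w(y)$ be the number of nodes of its syntax trees that are not signed atoms. Then $w(g_T)$ is the number of non-$\ax$ ports of $T$, and $w(\sigma\cdot y)\geq w(y)$, with equality only if $\sigma$ is a renaming of $y$. Suppose that $g_T=\sigma\cdot y$ with $y\in\sm{R}$, and write $y=\tau\cdot g_{T_0}$ with $T_0\in\Tay{R}$. A substitution keeps every node $(+,\mu)$ and the cardinality of its multiset $\mu$, so $\ari(T_0)\subseteq\ari(T)$. Hence $w(g_T)\leq w(g_{T_0})\leq w(y)\leq w(g_T)$, and $\sigma$ is a renaming of $y$. This proves the claim.

The $1$-term $T_1$ is minimal, because it is the only term all of whose $\oc$-ports have arity $1$. Take $H$ as in Lemma~\ref{lem:minimal}. Among the terms of $R$ with the same multiset of arities as $H$, let $T_2$ have the fewest non-$\ax$ ports. Then $T_2$ is minimal, and it is the end of a standard history by Lemmas~\ref{lem:sort} and~\ref{lem:standard}. Set $x_1=g_{T_1}$ and $x_2=g_{T_2}$. If both belong to $\smat{R'}$, then $T_1,T_2\in\Tay{R'}$ by Lemma~\ref{lem:read}, and $R\equiv R'$ by Theorem~\ref{thm:main}.
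\end{proof}

\subsection{Typed framework}

A \emph{typed} differential PS carries a MELL formula on each port, subject to the usual rules. The ends of an axiom have types $X$ and $X^\perp$ for a propositional variable $X$, and the ends of a cut have dual types. Ports labelled $1$ and $\bot$ have types $1$ and $\bot$. A port labelled $\otimes$ or $\parr$, with left and right premises of types $A$ and $B$, has type $A\otimes B$ or $A\parr B$. A port labelled $\oc$ or $\wn$ has a type $\oc A$ or $\wn A$, and all its premises have type $A$. The terms of a typed PS inherit types through the projections.

Fix an infinite set $\sm{X}=\sm{X^\perp}$ for each variable $X$. Interpret the units by $\{\ast\}$, both binary connectives by the cartesian product, and both exponentials by the set of finite multisets. Experiments are defined as before, except that there are no signs, a port of type $A$ takes its value in $\sm{A}$, and the ends of an axiom or of a cut have equal values. In this subsection $\sm{R}$ is the typed interpretation, again given by \eqref{eq:sem}.

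\begin{thm}\label{thm:typed}
For every cut-free typed PS $R$, there are points $x_1,x_2\in\sm{R}$ such that, for every cut-free typed PS $R'$ with the same typed conclusions, $x_1,x_2\in\sm{R'}$ implies that $R\equiv R'$ by an isomorphism that preserves types.
\end{thm}

\begin{proof}
Take $T_1$ and $T_2$ from Theorem~\ref{thm:main}. Let $x_i$ be the result of an experiment on $T_i$ that gives different values to different axioms; there is one because the sets $\sm{X}$ are infinite. Suppose that $x_i$ is also the result of an experiment on some $T'\in\Tay{R'}$. The type and the value of a port determine its label and the types and values of its premises. As in Lemma~\ref{lem:read}, going up from the conclusions gives an isomorphism between the forests of $T_i$ and $T'$ that preserves values, and it matches the axioms because different axioms of $T_i$ have different values. So $T_1,T_2\in\Tay{R'}$, and $R\equiv R'$ by Theorem~\ref{thm:main}. In a cut-free PS the types of the conclusions determine all the others, so the isomorphism preserves types.
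\end{proof}

Let $\simeq_\beta$ be the equivalence generated by cut-elimination and by type-preserving $\equiv$. As in \cite{Carvalho18}, the last statement relies on two standard properties of cut-elimination \cite{Girard,Danos}: it preserves the interpretation, and every typed proof-net reduces to a cut-free one.

\begin{cor}
Let $R$ and $R'$ be MELL proof-nets, or more generally typed PS's that reduce to cut-free ones, with the same typed conclusions. Then $\sm{R}=\sm{R'}$ if and only if $R\simeq_\beta R'$.
\end{cor}

\begin{proof}
If $R\simeq_\beta R'$, the interpretations are equal by invariance. Conversely, if they are equal, then cut-free reducts of $R$ and $R'$ have the same interpretation, and Theorem~\ref{thm:typed} applies to them.
\end{proof}

\section*{Conclusion}

The proof gives a uniform way to rebuild a PS from the end of a standard history. Take the co-contraction of greatest arity $p$, choose any Sylow $p$-subgroup of the automorphism group, collapse each of its orbits to one port, and let the orbits of size $p$ be the content of the restored box. Repeat until no co-contraction is left. We have not tried to make this efficient: like the $k$-heterogeneous terms of \cite{Carvalho18}, our second term can have a size that grows as a tower of exponentials with the nesting depth. It would be interesting to know how small a characterizing pair of terms can be.

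\end{document}
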